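\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\I}{\mathcal{I}^s}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Lin}{\mathcal{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for interacting nonlocal fronts]{A short proof of the sharp-interface limit for interacting strongly nonlocal Allen--Cahn fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hasani and Patrizi proved that, for $s\in(0,\frac12)$, nested transition layers of the fractional Allen--Cahn equation converge to fronts driven by fractional mean curvature and by their mutual interaction, for as long as the limiting flow is smooth and strictly nested. We give a short proof of their theorem. Our barriers consist of truncated layers and a single approximate corrector, which is constant outside a compact set and whose amplitude does not depend on the layer width. Apart from classical tools, the proof uses only the comparison principle and the regularity and decay of the one-dimensional layer.
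\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit as $\ep\to0$ of solutions to
\begin{equation}\label{eq:pde}
\ep\partial_tu^\ep=\I_n[u^\ep]-\frac1{\ep^{2s}}W'(u^\ep)\quad\text{in }(0,\infty)\times\R^n,\ n\ge2.
\end{equation}
Here $s\in(0,\frac12)$, the operator $\I_n$ is a negative multiple of $(-\Delta)^s$, and $W$ is a periodic potential, as in the Peierls--Nabarro model for dislocations.

Hasani and Patrizi \cite{HP2} showed that a superposition of nested layers converges to an integer-valued function whose jumps obey a coupled geometric law. Their proof, the only one we know of, builds on the technical estimates of their single-front paper \cite{HP1}. We prove the same theorem under the same hypotheses, without using the estimates of either paper.

\subsection{Setting and main result}
For a bounded Lipschitz function $u$ on $\R^n$, put
\[
\I_n[u](x)=\int_{\R^n}\big(u(x+z)-u(x)\big)\frac{dz}{|z|^{n+2s}}.
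\]
We assume that, for some $\beta\in(0,1)$,
\begin{equation}\label{eq:W}
\begin{cases}
W\in C^{4,\beta}(\R),\quad W(\cdot+1)=W,\\
W=0\text{ on }\Z,\quad W>0\text{ on }\R\setminus\Z,\quad\alpha:=W''(0)>0.
\end{cases}
\end{equation}
With $C_{n,s}=\int_{\R^{n-1}}(1+|y|^2)^{-\frac{n+2s}2}dy$, the phase transition $\phi$ is determined by
\begin{equation}\label{eq:layer}
\begin{cases}
C_{n,s}\I_1[\phi]=W'(\phi),\quad\dot\phi>0\quad\text{in }\R,\\
\phi(-\infty)=0,\quad\phi(0)=\frac12,\quad\phi(+\infty)=1.
\end{cases}
\end{equation}
We set $c_0^{-1}=\int_\R\dot\phi^2\,d\xi$.

Consider bounded open sets $\Omega^1_t,\dots,\Omega^N_t$ whose boundaries $\Gamma_t^i$ are smooth and move smoothly for $t\in[0,T]$, with
\begin{equation}\label{eq:nest}
\Omega_t^{i+1}\subset\subset\Omega_t^i\qquad\text{for }1\le i<N,\ t\in[0,T].
\end{equation}
The law identified in \cite{HP2} requires the outward normal velocity at $x\in\Gamma^i_t$ to be
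\begin{equation}\label{eq:law}
c_0\bigg(\frac12H_{2s}(\Omega_t^i)(x)-\sum_{j<i}\int_{(\overline{\Omega_t^j})^c}\frac{dy}{|y-x|^{n+2s}}+\sum_{j>i}\int_{\Omega_t^j}\frac{dy}{|y-x|^{n+2s}}\bigg),
\end{equation}
where the fractional mean curvature is
\[
H_{2s}(\Omega)(x)=\mathrm{P.V.}\int_{\R^n}\frac{\one_\Omega(y)-\one_{\Omega^c}(y)}{|y-x|^{n+2s}}\,dy.
\]
Let $d_i(t,\cdot)$ be the signed distance to $\Gamma^i_t$, positive in $\Omega_t^i$.

\begin{thm}[Hasani--Patrizi {\cite[Theorem 1.1]{HP2}}]\label{thm:main}
Assume \eqref{eq:W}, let $N\ge1$, and let $(\Omega^i_t)_{i=1}^N$ be a smooth evolution on $[0,T]$ with velocity \eqref{eq:law} that satisfies \eqref{eq:nest}. Let $u^\ep$ be the bounded viscosity solution of \eqref{eq:pde} with initial datum
\begin{equation}\label{eq:data}
u_0^\ep(x)=\sum_{i=1}^N\phi\Big(\frac{d_i(0,x)}\ep\Big).
\end{equation}
Then, as $\ep\to0$, locally uniformly in $(t,x)$ away from the fronts,
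\[
u^\ep(t,x)\to\sum_{i=1}^N\one_{\Omega^i_t}(x)=
\begin{cases}
N&\text{in }\Omega^N_t,\\
i&\text{in }\Omega^i_t\setminus\overline{\Omega^{i+1}_t},\quad1\le i<N,\\
0&\text{in }\R^n\setminus\overline{\Omega^1_t}.
\end{cases}
\]
\end{thm}

The proof shows that, for each $m>0$, the error is $O(\ep^{2s})$ uniformly on $\{\min_i|d_i|\ge m\}$.

\subsection{Strategy and prior work}
Barrier proofs of sharp-interface limits are classical for the local equation \cite{Chen,ESS}. They were developed for fractional diffusion by Imbert and Souganidis \cite{IS}. In one dimension, sums of layers with correctors were used by Gonz\'alez and Monneau \cite{GM} for $s=\frac12$, and by Dipierro, Figalli and Valdinoci \cite{DFV} for $s<\frac12$.

We also argue by barriers. From \cite{HP2} we keep the corrector of size $\ep^{2s}$, the exponentially growing displacement of the fronts, the large vertical shift away from them, and the use of the tail of $\phi$ to order the initial data.

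The barriers of \cite{HP1,HP2} contain $\ep$-dependent singular integrals that approximate the curvature and the interactions. These integrals must then be differentiated, and their fractional Laplacians estimated, in all of $\R^n$. Three changes remove this work.

First, we truncate each layer at a fixed distance from its front, as is customary in the local theory \cite{dMS}. Near one front the other layers are then exactly integers, so they drop out of $W'$. Curvature and interaction appear together as one integral, and the distance functions need no extension.

Second, the error $a_\ep$ made by the layers is not put into the barrier. We use a fixed smooth function lying below it, or above it. Hence we only need to know that $a_\ep$ is bounded and converges at the fronts. Both facts follow from Lemma~\ref{lem:flat}, an elementary estimate that sees a profile only through its total variation. That lemma is the paraboloid bound which makes fractional curvature finite \cite{Imbert}, summed over the level sets of the profile; compare the layer-cake formula in \cite[Section 2]{DSV}. Earlier results on the convergence of such errors to the curvature are in \cite{IS,PV,HP1}.

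Third, a strict barrier tolerates a small error in the corrector equation. The Hahn--Banach theorem and the Perron--Frobenius argument give an approximate solution that is smooth and constant outside a compact set. No regularity or decay theory for correctors is then needed. The idea of approximate correctors is borrowed from homogenization; see for instance \cite{Ishii}.

\subsection{Organization of the paper}
Section~\ref{sec:geo} estimates the velocity on parallel surfaces, and Section~\ref{sec:heur} motivates the barrier. Section~\ref{sec:prelim} treats the fractional Laplacian. Section~\ref{sec:aux} states the two lemmas on the layers and the corrector. The barriers are built in Section~\ref{sec:bar}, and the theorem follows in Section~\ref{sec:proof}. The two lemmas are proved in Sections~\ref{sec:proofa} and~\ref{sec:proofpsi}.

\subsection{Notations}
We write $Q=[0,T]\times\R^n$ and $K(z)=|z|^{-n-2s}$, and $H$ is the Heaviside function. Always $0<\ep<1$. The constants $C,c>0$ depend only on $n$, $s$, $W$ and the given evolution. We fix $\chi\in C_c^\infty((-1,1))$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac23,\frac23]$. Finally,
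\[
\J[v]:=\ep\partial_tv-\I_n[v]+\ep^{-2s}W'(v).
\]

\section{The motion of the fronts}\label{sec:geo}

\subsection{The signed distance functions}
Let $\Gamma_t=\bigcup_i\Gamma^i_t$. Its unit normal $\nu$, equal to $\nabla d_i$ on $\Gamma^i_t$, has a Lipschitz constant $\Lambda$ independent of $t$. Fix $\rho\in(0,1)$ with $\Lambda\rho\le\frac12$, so small that the compact sets
\[
Q^i=\{(t,x)\in Q:|d_i(t,x)|\le4\rho\}
\]
are disjoint tubular neighborhoods of the fronts, with $d_i$ smooth on $Q^i$. Since $d_1\ge\dots\ge d_N$,
\begin{equation}\label{eq:order}
d_j>4\rho\ \text{ for }j<i,\qquad d_j<-4\rho\ \text{ for }j>i\qquad\text{on }Q^i.
\end{equation}

Suppose $|d_i(t,x)|\le2\rho$ and $|z|\le\rho$. Write $z=z'+\tau\nu$ with $\nu=\nabla d_i(t,x)$ and $z'\perp\nu$. At $x+\tau\nu$, the function $d_i$ has value $d_i(t,x)+\tau$ and gradient $\nu$. Taylor's formula at that point gives
\begin{equation}\label{eq:taylor}
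|d_i(t,x+z)-d_i(t,x)-\tau|\le C|z'|^2.
\end{equation}

\subsection{The velocity on parallel surfaces}
For $|r|\le\rho$, let $U_r=\sum_j\one_{\{d_j>r\}}$. At a point where $d_i(t,x)=r$, define
\begin{equation}\label{eq:F}
F(t,x)=\lim_{h\to0}\int_{\{|z|>h\}}\Big(U_r(t,x+z)-i+\frac12\Big)K(z)\,dz.
\end{equation}
Because
\[
U_0-i+\tfrac12=\big(\one_{\Omega^i_t}-\tfrac12\big)-\sum_{j<i}\big(1-\one_{\Omega^j_t}\big)+\sum_{j>i}\one_{\Omega^j_t},
\]
the law \eqref{eq:law} says exactly that $\partial_td_i=c_0F$ on $\{d_i=0\}$.

\begin{lem}\label{lem:F}
The limit \eqref{eq:F} exists, and there is $C_1>0$ such that
\[
|c_0^{-1}\partial_td_i-F|\le C_1|d_i|\qquad\text{on }\{|d_i|\le\rho\},\quad i=1,\dots,N.
\]
\end{lem}

\begin{proof}
Fix $t$. We use the known boundary form of the fractional curvature (see e.g.\ \cite{PPS}), which we rederive. Let $d_i(t,x)=r$ and $\Gamma^{(r)}=\bigcup_j\{d_j(t,\cdot)=r\}$. Insert $K=-\frac1{2s}\operatorname{div}(zK)$ in \eqref{eq:F} and integrate by parts. There is no contribution from infinity. On the sphere $|z|=h$, by \eqref{eq:taylor}, the function $U_r-i+\frac12$ agrees with the odd function $\frac12\operatorname{sgn}(\nabla d_i(t,x)\cdot z)$ outside a set of area $O(h^n)$. So this sphere contributes $O(h^{1-2s})$, and
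\begin{equation}\label{eq:bdry}
F(t,x)=\frac1{2s}\int_{\Gamma^{(r)}}\frac{(y-x)\cdot\nu(y)}{|y-x|^{n+2s}}\,dS(y),
\end{equation}
where $\nu=\nabla d_j$ on $\{d_j=r\}$. The integral converges absolutely, since its numerator is $O(|y-x|^2)$ and $2s<1$.

The map $y\mapsto y_r=y+r\nu(y)$ sends $\Gamma_t$ onto $\Gamma^{(r)}$, preserves the normal, and has Jacobian $1+O(r)$. For distinct $x,y\in\Gamma_t$, the ratio $|y_r-x_r|/|y-x|$ differs from $1$ by at most $\Lambda|r|\le\frac12$, and
\[
(y_r-x_r)\cdot\nu(y)=(y-x)\cdot\nu(y)+\frac r2|\nu(y)-\nu(x)|^2.
\]
Changing variables in \eqref{eq:bdry}, we get
\[
|F(t,x_r)-F(t,x)|\le C|r|\int_{\Gamma_t}|y-x|^{2-n-2s}\,dS(y)\le C|r|.
\]
The claim follows, since $c_0F=\partial_td_i$ on $\Gamma^i_t$ and $\partial_td_i$ is smooth on $Q^i$.
\end{proof}

\section{Heuristics}\label{sec:heur}

This section is only motivation. Let $V$ be a sum of layers that equals $i-1+\phi(\xi)$, with $\xi=d_i/\ep$, near the $i$-th front. Put $a_\ep=\I_n[V]-\ep^{-2s}W'(V)$, and let
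\begin{equation}\label{eq:L}
\Lin[\psi]=-C_{n,s}\I_1[\psi]+W''(\phi)\psi
\end{equation}
be the linearization of \eqref{eq:layer}. For a smooth amplitude $b(t,x)$ we expect
\[
\J[V+\ep^{2s}b\,\psi(\xi)]\simeq\dot\phi\,\partial_td_i+b\,\Lin[\psi]-a_\ep.
\]
If $c_0b=\partial_td_i$ near the front and $\Lin[\psi]+c_0\dot\phi\simeq1$, the right-hand side reduces to $b-a_\ep$. So a subsolution needs only $b<a_\ep$. On the front, where $a_\ep\simeq F$, this is achieved by lowering the outward velocity slightly. Away from the front $b$ is free, and a large negative constant will do.

\section{Preliminaries on the fractional Laplacian}\label{sec:prelim}

Let $u$ and $b$ be bounded and Lipschitz. Splitting the integral at $|z|=\rho/2$ gives
\begin{equation}\label{eq:basic}
|\I_n[u](x)|\le C\big(\|\nabla u\|_{L^\infty(B(x,\rho/2))}+\|u\|_\infty\big).
\end{equation}
Since $\I_n[bu](x)-b(x)\I_n[u](x)=\int(b(x+z)-b(x))u(x+z)K(z)\,dz$, also
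\begin{equation}\label{eq:prod}
|\I_n[bu]-b\,\I_n[u]|\le C\big(\|b\|_\infty+\|\nabla b\|_\infty\big)\|u\|_\infty.
\end{equation}
For a unit vector $\nu$ and a bounded Lipschitz function $f$ on $\R$, integration over the hyperplanes orthogonal to $\nu$ yields
\begin{equation}\label{eq:1d}
\int_{\R^n}\Big(f\Big(\xi+\frac{\nu\cdot z}\ep\Big)-f(\xi)\Big)K(z)\,dz=\frac{C_{n,s}}{\ep^{2s}}\I_1[f](\xi).
\end{equation}

The next lemma compares a curved profile with a flat one. Its right-hand side is unchanged when $f$ is translated or dilated, so it applies to layers uniformly in $\ep$.

\begin{lem}\label{lem:flat}
Let $f\in C^1(\R)$, $|d_i(t,x)|\le2\rho$, $\nu=\nabla d_i(t,x)$ and $0<h\le\rho$. Then
\[
\int_{\{|z|<h\}}\big|f(d_i(t,x+z))-f(d_i(t,x)+\nu\cdot z)\big|K(z)\,dz\le C\|f'\|_{L^1(\R)}h^{1-2s}.
\]
\end{lem}

\begin{proof}
Write $z=z'+\tau\nu$. By \eqref{eq:taylor}, the integrand is at most
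\[
|z'|^{-n-2s}\int_{\{|\theta|\le C|z'|^2\}}|f'(d_i(t,x)+\tau+\theta)|\,d\theta.
\]
The integral of this over $\tau\in\R$ is $2C\|f'\|_{L^1}|z'|^{2-n-2s}$. Now integrate over the ball $\{|z'|<h\}$ of $\R^{n-1}$.
\end{proof}

As $W'$ is globally Lipschitz, bounded viscosity subsolutions and supersolutions of \eqref{eq:pde} satisfy the comparison principle \cite{JK,DI}. We need only the following case.

\begin{prop}\label{prop:comp}
Let $v\in C^2(Q)$ be bounded with bounded derivatives. If $\J[v]\le0$ in $Q$ and $v(0,\cdot)\le u^\ep_0$, then $v\le u^\ep$ in $Q$. The same holds with all three inequalities reversed.
\end{prop}

\section{The phase transition, the truncated layers, and the corrector}\label{sec:aux}

\subsection{The phase transition $\phi$}
We quote the following from Cabr\'e and Sire \cite[Section 2]{CS}.

\begin{lem}\label{lem:phi}
Problem \eqref{eq:layer} has a unique solution. It is of class $C^2$ with bounded first and second derivatives, and for $|\xi|\ge1$,
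\begin{equation}\label{eq:decay}
\dot\phi(\xi)\le C|\xi|^{-1-2s},\qquad c|\xi|^{-2s}\le|\phi(\xi)-H(\xi)|\le C|\xi|^{-2s}.
\end{equation}
\end{lem}

\subsection{The truncated layers}
Define the $C^2$ function $\phi_\ep:\R\to[0,1]$ by
\[
\phi_\ep(\tau)=H(\tau)+\chi\Big(\frac\tau{3\rho}\Big)\Big(\phi\Big(\frac\tau\ep\Big)-H(\tau)\Big).
\]
It equals $\phi(\tau/\ep)$ for $|\tau|\le2\rho$ and $H(\tau)$ for $|\tau|\ge3\rho$. By \eqref{eq:decay},
\begin{equation}\label{eq:trunc}
\begin{gathered}
|\phi_\ep(\tau)-H(\tau)|\le C\ep^{2s}|\tau|^{-2s},\qquad\|\phi_\ep-\phi(\cdot/\ep)\|_\infty\le C\ep^{2s},\\
|\phi_\ep'(\tau)|\le C\ep^{2s}\quad\text{for }|\tau|\ge\rho/2.
\end{gathered}
\end{equation}
Given a smooth displacement $r:[0,T]\to[-\rho,\rho]$, independent of $\ep$, set
\[
\xi_i=\frac{d_i-r}\ep,\qquad V^\ep=\sum_{i=1}^N\phi_\ep(d_i-r),\qquad a_\ep=\I_n[V^\ep]-\ep^{-2s}W'(V^\ep).
\]
The $i$-th summand of $V^\ep$ is locally constant at points where $|d_i|\ge4\rho$, so $V^\ep\in C^2(Q)$. By \eqref{eq:order},
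\begin{equation}\label{eq:near}
V^\ep=i-1+\phi(\xi_i)\qquad\text{where }|d_i-r|\le2\rho.
\end{equation}
Section~\ref{sec:proofa} contains the proof of the next lemma.

\begin{lem}\label{lem:a}
We have $|a_\ep|\le C$ in $Q$. If $\ep_k\to0$ and $(t_k,x_k)\to(t,x)$ in $Q$, with $d_i(t,x)=r(t)$ for some $i$, then $a_{\ep_k}(t_k,x_k)\to F(t,x)$.
\end{lem}

\subsection{The corrector $\psi$}
One function of one variable serves for all the fronts. Recall the operator $\Lin$ from \eqref{eq:L}. The following is proved in Section~\ref{sec:proofpsi}.

\begin{lem}\label{lem:psi}
For every $\gamma>0$ there is $\psi$ with $\psi-\frac1\alpha\in C_c^\infty(\R)$ and
\[
|\Lin[\psi]+c_0\dot\phi-1|\le\gamma\quad\text{in }\R.
\]
\end{lem}

\section{Construction of barriers}\label{sec:bar}

\subsection{The error in equation \eqref{eq:pde}}
Let $r$, $\gamma$ and $\psi$ be as in Section~\ref{sec:aux}. Let $b$ be a smooth function on $Q$, independent of $\ep$ and constant for large $|x|$. Suppose that, for some $\delta\in(0,\rho)$ and every $i$,
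\begin{equation}\label{eq:b}
c_0b=\partial_t(d_i-r)\qquad\text{where }|d_i-r|\le\delta/2.
\end{equation}
Our barriers have the form
\begin{equation}\label{eq:v}
v^\ep=V^\ep+\ep^{2s}b\,\Psi^\ep,\qquad\Psi^\ep=\frac1\alpha+\sum_{i=1}^N\Big(\psi(\xi_i)-\frac1\alpha\Big).
\end{equation}
We always take $\ep$ so small that $\psi(\tau/\ep)=1/\alpha$ for $|\tau|\ge\delta/2$. Then $\Psi^\ep=\psi(\xi_i)$ where $|d_i-r|\le2\rho$, and $\Psi^\ep=1/\alpha$ where $\min_i|d_i-r|\ge\delta/2$. In particular $|\Psi^\ep|\le\|\psi\|_\infty$, and $v^\ep$ has the regularity required in Proposition~\ref{prop:comp}.

\begin{lem}\label{lem:res}
Uniformly in $Q$,
\[
\big|\J[v^\ep]-(b-a_\ep)\big|\le\gamma\|b\|_\infty+O(\ep^{2s}),
\]
where the implied constant may depend on $r$, $b$, $\delta$ and $\psi$.
\end{lem}

\begin{proof}
The function $\ep\partial_t(b\Psi^\ep)$ is bounded uniformly in $\ep$. Using \eqref{eq:prod} and expanding $W'$ about $V^\ep$, we find
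\begin{equation}\label{eq:expand}
\J[v^\ep]=\ep\partial_tV^\ep-a_\ep+b\Big(W''(V^\ep)\Psi^\ep-\ep^{2s}\I_n[\Psi^\ep]\Big)+O(\ep^{2s}).
\end{equation}
Fix $(t,x)\in Q$.

\medskip\noindent\textbf{Case 1:} $|d_i-r|\le\rho$ for some $i$.

Let $\nu=\nabla d_i(t,x)$. By \eqref{eq:1d},
\[
\I_n[\Psi^\ep]-\frac{C_{n,s}}{\ep^{2s}}\I_1[\psi](\xi_i)=\int_{\R^n}\Big(\Psi^\ep(t,x+z)-\psi\Big(\xi_i+\frac{\nu\cdot z}\ep\Big)\Big)K(z)\,dz.
\]
The part $|z|<\rho$ is bounded by $C\|\dot\psi\|_{L^1}$, by Lemma~\ref{lem:flat} with $f=\psi((\cdot-r(t))/\ep)$. The rest is bounded by $C\|\psi\|_\infty$. By \eqref{eq:near} and periodicity, the bracket in \eqref{eq:expand} is therefore $\Lin[\psi](\xi_i)+O(\ep^{2s})$. Moreover,
\[
\ep\partial_tV^\ep=\dot\phi(\xi_i)\,\partial_t(d_i-r)=c_0b\,\dot\phi(\xi_i)+O(\ep^{1+2s}),
\]
by \eqref{eq:b} if $|d_i-r|\le\delta/2$ and by \eqref{eq:decay} otherwise. Hence
\[
\J[v^\ep]=b\,\big(\Lin[\psi]+c_0\dot\phi\big)(\xi_i)-a_\ep+O(\ep^{2s}),
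\]
and Lemma~\ref{lem:psi} gives the claim.

\medskip\noindent\textbf{Case 2:} $|d_i-r|>\rho$ for all $i$.

Now $\Psi^\ep(t,\cdot)=1/\alpha$ on $B(x,\rho/2)$, so $\I_n[\Psi^\ep]=O(1)$ by \eqref{eq:basic}. By \eqref{eq:trunc}, $\partial_tV^\ep=O(\ep^{2s})$ and $W''(V^\ep)=\alpha+O(\ep^{2s})$. Thus \eqref{eq:expand} reads $\J[v^\ep]=b-a_\ep+O(\ep^{2s})$.
\end{proof}

\subsection{Subsolutions and supersolutions}
Let $A=c_0(C_1+2)$, with $C_1$ from Lemma~\ref{lem:F}.

\begin{lem}\label{lem:bar}
Let $0<\sigma\le\rho e^{-AT}$. There are functions $v^\ep_-$ and $v^\ep_+$ of the form \eqref{eq:v}, with $r(t)=\sigma e^{At}$ and $r(t)=-\sigma e^{At}$ respectively, such that for all small $\ep$,
\[
\J[v^\ep_-]\le0\le\J[v^\ep_+]\quad\text{in }Q,\qquad v_-^\ep(0,\cdot)\le u_0^\ep\le v^\ep_+(0,\cdot)\quad\text{in }\R^n.
\]
\end{lem}

\begin{proof}
We choose a constant $M$, then $\psi$, then $\delta$, and finally $\ep$. Let $r=\sigma e^{At}$ and, on $Q^i$, put
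\[
w_i=c_0^{-1}\partial_t(d_i-r)=c_0^{-1}\partial_td_i-(C_1+2)r.
\]
By Lemma~\ref{lem:a} and \eqref{eq:trunc}, there is $M$ such that, for all $i$ and $\ep$,
\begin{equation}\label{eq:M}
|w_i|\le M,\qquad|a_\ep|+\sigma\le M,\qquad N\|\phi_\ep-\phi(\cdot/\ep)\|_\infty\le\frac M\alpha\ep^{2s}.
\end{equation}
Take $\psi$ from Lemma~\ref{lem:psi} with $\gamma=\sigma/(2M)$.

\medskip\noindent\textbf{Step 1:} \emph{The equation.}
Lemma~\ref{lem:F} gives $w_i\le F-2\sigma$ on $\{d_i=r\}$. Consequently, for all sufficiently small $\delta\in(0,\sigma/2)$ and every $i$,
\begin{equation}\label{eq:wa}
w_i\le a_\ep-\sigma\qquad\text{whenever }|d_i-r|\le\delta\text{ and }\ep\le\delta.
\end{equation}
Indeed, otherwise compactness gives an index $i$, a sequence $\ep_k\to0$, and points converging to a point of $\{d_i=r\}$ along which $w_i>a_{\ep_k}-\sigma$. By Lemma~\ref{lem:a}, $w_i\ge F-\sigma$ at the limit point, a contradiction.

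The functions $\chi_i=\chi((d_i-r)/\delta)$ have disjoint supports. Define $v_-^\ep$ by \eqref{eq:v} with
\begin{equation}\label{eq:bdef}
b=\sum_i\chi_iw_i-M\Big(1-\sum_i\chi_i\Big).
\end{equation}
Then \eqref{eq:b} holds and $|b|\le M$. For $\ep\le\delta$, \eqref{eq:M} and \eqref{eq:wa} give $b\le a_\ep-\sigma$ in all of $Q$. By Lemma~\ref{lem:res}, $\J[v_-^\ep]\le-\sigma/2+O(\ep^{2s})$, which is negative for small $\ep$.

\medskip\noindent\textbf{Step 2:} \emph{The initial datum.}
Let $t=0$, so that $r=\sigma$. At a point where $|d_i-\sigma|\ge\delta$ for all $i$, we have $b\Psi^\ep=-M/\alpha$. By \eqref{eq:M} and the monotonicity of $\phi$,
\[
v_-^\ep\le\sum_i\phi\Big(\frac{d_i-\sigma}\ep\Big)\le u^\ep_0.
\]
If instead $|d_i-\sigma|<\delta$ for some $i$, then $d_j\ge\sigma/2$ for all $j\le i$. For $\ep\le\delta$, \eqref{eq:decay} and \eqref{eq:near} give
\[
u_0^\ep\ge i-C\sigma^{-2s}\ep^{2s},\qquad v_-^\ep\le i-\big(c\delta^{-2s}-M\|\psi\|_\infty\big)\ep^{2s}.
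\]
Since $M$ and $\psi$ do not depend on $\delta$, we may fix $\delta$ in Step 1 so small that $c\delta^{-2s}\ge M\|\psi\|_\infty+C\sigma^{-2s}$. Then $v_-^\ep\le u_0^\ep$ here too.

\medskip\noindent\textbf{Step 3:} \emph{The supersolution.}
Take $r=-\sigma e^{At}$, define $w_i$, $M$ and $\psi$ as before, and replace $-M$ by $M$ in \eqref{eq:bdef}. Now $w_i\ge F+2\sigma$ on $\{d_i=r\}$. The argument of Step 1 gives $b\ge a_\ep+\sigma$, and so $\J[v^\ep_+]\ge\sigma/2+O(\ep^{2s})$.

At $t=0$, if $|d_i+\sigma|\ge\delta$ for all $i$, then $v^\ep_+\ge\sum_i\phi((d_i+\sigma)/\ep)\ge u^\ep_0$. If $|d_i+\sigma|<\delta$, then $d_j\le-\sigma/2$ for all $j\ge i$, and the same condition on $\delta$ gives
\[
u_0^\ep\le i-1+C\sigma^{-2s}\ep^{2s}\le i-1+\big(c\delta^{-2s}-M\|\psi\|_\infty\big)\ep^{2s}\le v^\ep_+.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Given $m>0$, choose $\sigma>0$ with $\sigma e^{AT}\le\min\{\rho,m/2\}$. By Lemma~\ref{lem:bar} and Proposition~\ref{prop:comp}, for all small $\ep$,
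\[
v^\ep_-\le u^\ep\le v^\ep_+\qquad\text{in }Q.
\]
On $\{\min_i|d_i|\ge m\}$, each of the numbers $d_i\pm\sigma e^{At}$ has the sign of $d_i$ and modulus at least $m/2$. By \eqref{eq:trunc} and \eqref{eq:v}, both barriers differ from $U_0=\sum_i\one_{\Omega^i_t}$ by $O(\ep^{2s})$, uniformly on this set. Hence so does $u^\ep$. Every compact subset of $Q$ that avoids the fronts lies in such a set, and the theorem follows.\qed

\section{Proof of Lemma \ref{lem:a}}\label{sec:proofa}

Suppose first that $|d_i-r|>\rho$ at $(t,x)$ for all $i$. By \eqref{eq:trunc}, $|\nabla V^\ep|\le C$ on $B(x,\rho/2)$, and $V^\ep(t,x)$ is within $C\ep^{2s}$ of an integer. Since $W'$ vanishes on $\Z$, this and \eqref{eq:basic} bound both terms of $a_\ep$.

Suppose next that $|d_i-r|\le\rho$ at $(t,x)$, and let $\nu=\nabla d_i(t,x)$. By \eqref{eq:near}, periodicity and \eqref{eq:layer}, we have $W'(V^\ep)=C_{n,s}\I_1[\phi](\xi_i)$. So \eqref{eq:1d} gives
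\begin{equation}\label{eq:aint}
a_\ep(t,x)=\int_{\R^n}\Big[V^\ep(t,x+z)-(i-1)-\phi\Big(\frac{d_i(t,x)-r(t)+\nu\cdot z}\ep\Big)\Big]K(z)\,dz.
\end{equation}
Let $0<h\le\rho$. By \eqref{eq:near} and Lemma~\ref{lem:flat} with $f=\phi((\cdot-r(t))/\ep)$, for which $\|f'\|_{L^1}=1$, the region $|z|<h$ contributes at most $Ch^{1-2s}$ in absolute value. The bracket is bounded by $N$ everywhere. Taking $h=\rho$ proves $|a_\ep|\le C$.

Finally, let $\ep_k\to0$ and $(t_k,x_k)\to(t,x)$ with $d_i(t,x)=r(t)$. For large $k$, formula \eqref{eq:aint} applies at $(t_k,x_k)$. Its bracket converges to
\[
U_{r(t)}(t,x+z)-(i-1)-H(\nu\cdot z),\qquad\nu=\nabla d_i(t,x),
\]
unless $\nu\cdot z=0$ or $d_j(t,x+z)=r(t)$ for some $j$. These exceptional $z$ form a null set. Apply dominated convergence on $\{|z|>h\}$, where by symmetry $H(\nu\cdot z)$ may be replaced by $\frac12$. We obtain
\[
\limsup_{k\to\infty}\bigg|a_{\ep_k}(t_k,x_k)-\int_{\{|z|>h\}}\Big(U_{r(t)}(t,x+z)-i+\frac12\Big)K(z)\,dz\bigg|\le Ch^{1-2s}.
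\]
Letting $h\to0$ and recalling \eqref{eq:F} finishes the proof.\qed

\section{Proof of Lemma \ref{lem:psi}}\label{sec:proofpsi}

Let $C_0(\R)$ be the space of continuous functions vanishing at infinity, with the supremum norm. It contains $\Lin[C_c^\infty(\R)]$ and the function
\[
g=1-c_0\dot\phi-\frac{W''(\phi)}\alpha.
\]
For $\psi=f+1/\alpha$ we have $\Lin[\psi]+c_0\dot\phi-1=\Lin[f]-g$. So we must show that $g$ lies in the closure of $\Lin[C_c^\infty(\R)]$. By the definition of $c_0$,
\[
\int_\R g\dot\phi\,d\xi=1-1-\frac{W'(1)-W'(0)}\alpha=0.
\]
By the Hahn--Banach and Riesz theorems, it is thus enough to prove that a finite signed measure $\mu$ satisfying
\begin{equation}\label{eq:ann}
\int_\R\Lin[f]\,d\mu=0\qquad\text{for all }f\in C_c^\infty(\R)
\end{equation}
is a multiple of $\dot\phi\,d\xi$. Differentiating \eqref{eq:layer} gives $\Lin[\dot\phi]=0$. As $\Lin$ is symmetric, the probability measure $\dot\phi\,d\xi$ satisfies \eqref{eq:ann}. After subtracting a multiple of it we may assume $\mu(\R)=0$, and we must show that $\mu=0$.

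We first rewrite \eqref{eq:ann} as an integral equation. Test it with the real and imaginary parts of $\chi(\xi/R)e^{-\mathrm ik\xi}$, $k\in\R$, and let $R\to\infty$. These functions are bounded in $C^1$ and $2s<1$, so dominated convergence gives
\[
\int_\R\big(\omega|k|^{2s}+W''(\phi(\xi))\big)e^{-\mathrm ik\xi}\,d\mu(\xi)=0,
\]
where $\omega|k|^{2s}$, with $\omega>0$, is the symbol of $-C_{n,s}\I_1$. Fix $\lambda>\|W''\|_\infty$ and put $q=\lambda-W''(\phi)>0$. The last identity says that $(\lambda+\omega|k|^{2s})\widehat\mu=\widehat{q\mu}$.

The fractional heat kernel $p_t$, defined by $\widehat{p_t}=e^{-t\omega|k|^{2s}}$, is an even, positive probability density (see e.g.\ \cite[Section 3]{CS}). Hence $G=\int_0^\infty e^{-\lambda t}p_t\,dt$ is even, positive and integrable, and $\widehat G=(\lambda+\omega|k|^{2s})^{-1}$. Applying the above to both $\mu$ and $\dot\phi\,d\xi$, we find
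\[
\mu=G*(q\mu),\qquad\dot\phi=G*(q\dot\phi).
\]
In particular $\mu$ is an $L^1$ function.

If $\mu\ne0$, then $\mu$ takes both signs on sets of positive measure, because its integral vanishes. Since $G>0$ and $q>0$, it follows that $|\mu|<G*(q|\mu|)$ almost everywhere. Multiplying by the bounded positive function $q\dot\phi$ and integrating, we get
\[
\int_\R q\dot\phi\,|\mu|<\int_\R q\dot\phi\;G*(q|\mu|)=\int_\R q|\mu|\;G*(q\dot\phi)=\int_\R q\dot\phi\,|\mu|.
\]
This is absurd, so $\mu=0$.\qed

\end{document}
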